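# A short proof of Branson's vanishing theorems for the action–Maslov homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branson showed that the action–Maslov homomorphism vanishes on monotone manifolds with property $\mathcal D$ whose Seidel elements have finite order. He deduced that it vanishes on products of projective spaces and on $G(2,4)$. We give a short proof. By associativity of the quantum product, the holomorphic sections of least energy act on products of divisors as a derivation. Applying this derivation to the equation $u^{N+1}=0$, which defines the coupling class, gives the result.

## 1. Results

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2N$. We write $H(\cdot)$ for even-degree real cohomology. A *curve class* is a spherical homology class modulo torsion.

A loop $\gamma\in\pi_1\mathrm{Ham}(X,\omega)$ determines a fibration $X\to P\to S^2$ and three classes in $H^2(P)$:

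- the Poincaré dual $F$ of the fibre;
- the vertical Chern class $c$;
- the coupling class $u$, characterized by $u|_X=[\omega]$ and $u^{N+1}=0$.

A *section class* is a curve class $\sigma$ with $F(\sigma)=1$, and its *energy* is $u(\sigma)$. We call $X$ *monotone* if $[\omega]=\kappa c_1$ on $\pi_2(X)$ with $\kappa>0$. In that case Polterovich's action–Maslov homomorphism [P] is
$$I(\gamma)=u(\sigma)-\kappa\,c(\sigma)\qquad\text{for any section class }\sigma.$$

Holomorphic sections in class $\sigma$ define a class $S_\sigma\in H^{-2c(\sigma)}(X)$, as recalled in §2. The *Seidel element* is
$$S(\gamma)=\sum_A S_{\sigma+A}\,q^A,$$
summed over curve classes $A$ of $X$. Changing the reference class $\sigma$ multiplies it by a monomial. It is *scalar* if all its coefficients lie in $H^0(X)$, and has *finite order* if some positive power is scalar. The version with universal coefficients is
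$$S^{\rm univ}(\gamma)=\sum_\sigma S_\sigma\,q^{-c(\sigma)}t^{-u(\sigma)},$$
and its valuation $\nu$ is the largest exponent of $t$ that occurs.

Let $\mathcal D\subset H(X)$ be the subring generated by $1$ and $H^2(X)$. McDuff's *property* $\mathcal D$ [M2] asks for a linear complement $\mathcal V$ such that all genus-zero invariants $\langle d,v\rangle_A$ with $d\in\mathcal D$ and $v\in\mathcal V$ vanish. For $A=0$ this invariant means the intersection pairing.

**Theorem 1.** *Suppose $X$ has property $\mathcal D$.*

*(a) If $S(\gamma)$ is scalar, then $\nu(S^{\rm univ}(\gamma))=0$.*

*(b) If $X$ is monotone and every $S(\gamma)$ has finite order, then $I=0$.*

**Theorem 2.** *We have $I=0$ for every monotone product $\mathbb{CP}^{n_1}\times\dots\times\mathbb{CP}^{n_k}$, and for every smooth complex quadric $Q^N$ with $N\ge3$. In particular $I=0$ for $G(2,4)=Q^4$.*

### Previous work

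Polterovich [P] proved $I=0$ for $\mathbb{CP}^2$ and $S^2\times S^2$, and Entov and Polterovich [EP] for $\mathbb{CP}^n$. McDuff [M2] gave criteria involving the minimal Chern number. Theorems 1 and 2 are due to Branson [B, Proposition 1.3 and Theorems 1.4, 1.1, 1.2], except that among these quadrics he treats only $Q^4$.

Branson's proof, adapted from [M2], is the only one I know. It constructs a divisor $H$ in $P$ and proves separately that $H\cdot\sigma_0=0$ for a distinguished section class $\sigma_0$, and that $H^{N+1}=0$. This takes three vanishing lemmas, based on term-by-term analysis of the Lee–Pandharipande identity for descendant invariants [LP].

### What is new

All of that is replaced by one Leibniz rule, equation (4), which comes directly from associativity. We need no descendants, no Lee–Pandharipande identity and no auxiliary divisor. The resulting Proposition 3 is also stronger than Theorem 1(a). It assumes only that a leading term of $S(\gamma)$ is scalar, and it gives a formula for every class in $H^2(P)$. The case analysis for $G(2,4)$ becomes a few lines that work for all quadrics.

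Three ideas are borrowed. The operator $F*_\sigma$ was used by McDuff [M1], extending an observation of Seidel, to split the ring $H^*(P)$ when the invariants in fibre classes vanish. Choosing a class of least energy is a device from [M2, B]. The use of monomial units for products of projective spaces is Branson's.

### The coefficient ring

The hypotheses of Theorem 1 use the Novikov ring that records curve classes, which Branson calls *enriched*. Section 3 of [B] states them for $S^{\rm univ}$ instead. The two readings agree when $\omega$ and $c_1$ together separate curve classes. In general, different classes can cancel in $S^{\rm univ}$.

Branson's argument needs the class-by-class vanishing asserted in his Lemma 3.5(1), and this implies hypothesis (L) below. So Proposition 3 covers every loop to which his argument applies.

The distinction is necessary. The appendix, which the proofs do not use, shows that **(a) is false if one assumes only that $S^{\rm univ}(\gamma)$ is scalar**, even for monotone $X$. I do not prove the corresponding variant of (b), which [B] deduces from this false variant of (a). Theorem 2 is unaffected.

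## 2. Standard facts

**Quantum products** [FO, MS]. On a closed symplectic manifold, define $a*_Cb$ by $\int(a*_Cb)\,v=\langle a,b,v\rangle_C$ for all $v$. It has degree $|a|+|b|-2c_1(C)$, and $*_0$ is the cup product. The product $\sum_C(a*_Cb)\,q^C$ is associative and commutative on even cohomology.

For $C\ne0$ we have $a*_C1=0$ and the divisor axiom $\langle D,a,b\rangle_C=D(C)\langle a,b\rangle_C$ for $D\in H^2$. The nonzero classes with $*_C\neq0$ have positive area, and only finitely many have area below a given bound.

**The fibration.** Write $\bar w$ for the restriction of $w\in H(P)$ to $X$. We use two general facts about Hamiltonian fibrations over $S^2$.

- Restriction is surjective [LMP; M1, Theorem 1.1]. By Leray–Hirsch, its kernel is $F\cdot H(P)$.
- For a curve class $A$ of $X$, we have $\overline{v*_Aw}=\bar v*_A\bar w$ [M1, Proposition 1.6(ii)].

The manifold $P$ has a symplectic form in the class $u+KF$ for large $K$, and a tame almost complex structure making the projection holomorphic. Hence $*_C=0$ if $F(C)<0$. So when a section class $\sigma$ splits into two contributing classes, they are a fibre class $A$ and a section class $\sigma-A$. If $A\ne0$, then $\sigma-A$ has strictly smaller energy than $\sigma$.

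For fibre classes $A\ne 0$, section classes $\sigma$ and $D\in H^2(P)$, the divisor axiom gives
$$F*_Aw=0,\qquad D*_\sigma w=D(\sigma)\,F*_\sigma w.$$

**Seidel elements** [S; LMP; MS, §11.4]. Define
$$\delta_\sigma:H(P)\to H(X),\qquad \delta_\sigma(w)=\overline{F*_\sigma w}.$$
Then $\delta_\sigma(1)=0$, and $S_\sigma$ is by definition $\delta_\sigma(F)$.

Up to monomials, $\gamma\mapsto S(\gamma)$ is a homomorphism to the homogeneous units of quantum cohomology. In particular some $S_\sigma$ is nonzero. If $X$ is monotone, then $S(\gamma)$ and its inverse are finite sums with integral coefficients.

## 3. Proof of Theorem 1

We use property $\mathcal D$ only through the following consequence:

> **(C)** $\ D*_Ad\in\mathcal D$ for all $D\in H^2(X)$, $d\in\mathcal D$ and curve classes $A$.

Indeed, $\mathcal D=\mathcal V^\perp$ by counting dimensions. For $A\neq 0$ and $v\in\mathcal V$ we have $\int(D*_Ad)\,v=D(A)\langle d,v\rangle_A=0$, and the case $A=0$ is clear.

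**Proposition 3.** *Suppose that $X$ satisfies* (C) *and that $\gamma$ satisfies:*

> **(L)** *Among the section classes with $S_\sigma\neq0$, some class $\sigma_0$ of least energy has $S_{\sigma_0}\in H^0(X)$.*

*Then for every $D\in H^2(P)$,*
$$\int_PD^{N+1}=(N+1)\,D(\sigma_0)\int_X\bar D^{N}.\tag{$*$}$$
*Consequently $u(\sigma_0)=0$ and $\nu(S^{\rm univ}(\gamma))=0$. If $X$ is monotone, then $I(\gamma)=0$.*

**Proof.** *Step 1: associativity.* Let $w\in H(P)$ and $D\in H^2(P)$. Take the coefficient of a section class $\sigma$ in the identities $F*(F*w)=(F*F)*w$ and $F*(D*w)=D*(F*w)$. Since $F^2=0$, we get
$$F\,(F*_\sigma w)+F*_\sigma(Fw)=\sum_A(F*_{\sigma-A}F)*_Aw,$$
$$F\,(D*_\sigma w)+\sum_AF*_{\sigma-A}(D*_Aw)=D*_\sigma(Fw)+\sum_AD*_A(F*_{\sigma-A}w).$$
The sums run over fibre classes, including $0$. Restrict to $X$, where $\bar F=0$:
$$\delta_\sigma(Fw)=\sum_AS_{\sigma-A}*_A\bar w,\tag{1}$$
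$$\sum_A\delta_{\sigma-A}(D*_Aw)=D(\sigma)\,\delta_\sigma(Fw)+\sum_A\bar D*_A\delta_{\sigma-A}(w).\tag{2}$$

*Step 2: least energy.* Let $W=\{w\in H(P):\bar w\in\mathcal D\}$. This space is spanned by $F\cdot H(P)$, the unit and products of degree-two classes. By (C), every operator $D*_A$ preserves $W$.

Let $e$ be the least energy of a section class $\sigma$ with $\delta_\sigma|_W\ne0$. Since $F\in W$, such classes exist and $e\le u(\sigma_0)$. For any $\sigma$ of energy $e$, minimality removes all terms with $A\ne0$ from (1), and also from (2) when $w\in W$. What remains is
$$\delta_\sigma(Fw)=S_\sigma\,\bar w\qquad(w\in H(P)),\tag{3}$$
$$\delta_\sigma(Dw)=D(\sigma)\,S_\sigma\,\bar w+\bar D\,\delta_\sigma(w)\qquad(w\in W).\tag{4}$$

Suppose $e<u(\sigma_0)$. Then $S_\sigma=0$ for every $\sigma$ of energy $e$. By (3), $\delta_\sigma$ kills $F\cdot H(P)$. By (4) and $\delta_\sigma(1)=0$, it kills all products of degree-two classes. So it kills $W$, contradicting the choice of $e$. Hence $e=u(\sigma_0)$, and (3) and (4) hold for $\sigma_0$.

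*Step 3: the Leibniz rule.* As $S_{\sigma_0}$ is a nonzero number, we can set $\delta=\delta_{\sigma_0}/S_{\sigma_0}$. Induction using (4) gives
$$\delta(D^{N+1})=(N+1)\,D(\sigma_0)\,\bar D^N.$$
The top-degree class $D^{N+1}$ equals $Fw$ for some $w$. So (3) gives
$$\int_X\delta(D^{N+1})=\int_X\bar w=\int_PD^{N+1}.$$
This proves $(*)$.

Taking $D=u$ gives $u(\sigma_0)=0$. Also $c(\sigma_0)=0$, because $S_{\sigma_0}$ has degree zero. Thus $I(\gamma)=0$ if $X$ is monotone.

Finally, $(*)$ determines $D(\sigma_0)$ for all $D$ near $u$, so only one class can play the role of $\sigma_0$ in (L). Its term in $S^{\rm univ}(\gamma)$ therefore cannot cancel, and $\nu(S^{\rm univ}(\gamma))=-u(\sigma_0)=0$. ∎

A scalar Seidel element satisfies (L), which proves Theorem 1(a). For (b), choose $m\geq 1$ with $S(m\gamma)$ scalar. Then $mI(\gamma)=I(m\gamma)=0$. Both parts use only (C). ∎

## 4. Proof of Theorem 2

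It suffices to check (C) and to show that every homogeneous unit of even integral quantum cohomology has finite order.

**Products of projective spaces.** Here $\mathcal D=H(X)$, so (C) holds. By the quantum Künneth formula [MS, §11.1], the quantum cohomology ring is
$$\mathbb Z[x_1,\dots,x_k,q_1^{\pm1},\dots,q_k^{\pm1}]\big/(x_j^{n_j+1}-q_j)_{j}=\mathbb Z[x_1^{\pm1},\dots,x_k^{\pm1}].$$
The units of a Laurent polynomial ring over $\mathbb Z$ are monomials up to sign. Raising one to the power $\prod_j(n_j+1)$ gives a signed monomial in the $q_j$, which is scalar.

**Quadrics.** The group $H_2(Q^N;\mathbb Z)$ is generated by a line $\ell$ with $c_1(\ell)=N$, so $q=q^\ell$ has degree $2N$. For $A\neq0$, a nonzero class $D*_Ad$ has degree at most $2+2N-2N=2$. Thus (C) holds.

Let $p$ be the class of a point. We have $\langle p,p,1\rangle_\ell=0$. We also have $\langle p,p,p\rangle_{2\ell}=1$, since three general points lie on exactly one conic in $Q^N$, cut out by the plane they span. Hence $p*p=q^2$. The degree-zero part of the quantum ring is therefore $\mathbb Z[\theta]/(\theta^2-1)$, where $\theta=p/q$.

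If $S$ is a homogeneous unit of even degree, then $S^N=q^j(a+b\theta)$ with $a+b\theta$ a unit of this ring. So $a+b$ and $a-b$ both lie in $\{\pm1\}$, which gives $(a+b\theta)^2=1$. Thus $S^{2N}=q^{2j}$ is scalar. ∎

## Appendix. Universal coefficients do not suffice

This example serves only to justify the choice of coefficients in Theorem 1.

**Proposition 4.** *There are a monotone $X$ with $\mathcal D=H(X)$ and a Hamiltonian loop whose universal Seidel element is $t^\alpha\cdot1$ with $\alpha\ne0$.*

**Construction.** Choose fourteen subsets $K_j\subset\{0,\dots,20\}$ and write $k_j=|K_j|$.

- Seven contain $0$ but not $1$, and have sizes $1,4,7,\dots,19$. For these put $\epsilon_j=1$.
- Seven contain $1$ but not $0$, and have size $7$. For these put $\epsilon_j=-1$.

Choose distinct points $p_j$ on an elliptic curve $\Sigma$. Let $X$ be the blow-up of $\mathbb{CP}^{20}\times\Sigma$ along the submanifolds
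$$Z_j=\{z_i=0\text{ for }i\in K_j\}\times\{p_j\}.$$
The ring $H(X)$ is generated by the hyperplane class $h$, the fibre class $f$ of $X\to\Sigma$ and the exceptional divisors $E_j$. The proper transform of $\{z_i=0\}$ has class $x_i=h-\sum_{j:\,i\in K_j}E_j$, and $c_1=21h-\sum_j k_jE_j$.

Every rational curve lies in a fibre of $X\to\Sigma$. The classes $h-E_j$ and $h$ embed the fibre over $p_j$ in a product of two projective spaces. A curve of bidegree $(a,b)$ there has $c_1=k_ja+(21-k_j)b$. Thus $c_1$ is ample on every fibre, and $c_1+Cf$ is a Kähler class for large $C$. Take a Kähler form in this class invariant under the coordinate torus. It is monotone because $f$ vanishes on $\pi_2(X)$.

**Relations.** Let $R$ be the even quantum cohomology over $\mathbb C$ with all Novikov variables set to $1$. Put $y_j=\prod_{i\in K_j}x_i$ in $R$. We claim that in $R$
$$\prod_{i=0}^{20}x_i=1,\qquad f^2=fE_j=E_jE_l=0\quad(j\ne l),\qquad (f-E_j)\,y_j=E_j.\tag{5}$$

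We use the following result of McDuff and Tolman [MT, Theorem 1.9]. Suppose the Hamiltonian of an effective circle action is maximal along a divisor, and all nonconstant spheres holomorphic for an invariant compatible $J$ have $c_1>0$. Then the Seidel element is that divisor times a monomial. So the suitably oriented rotation $\gamma_i$ of $z_i$ has Seidel element $x_i\in R$. The first relation follows from $\sum_i\gamma_i=0$.

The middle relations follow from the divisor axiom, since rational curves lie in fibres.

For the last relation, start with $f-E_j$, the proper transform of the fibre over $p_j$. Multiply it by the $x_i$ with $i\in K_j$, one at a time. Suppose the first $s<k_j$ products are classical, giving a cycle $Y_s$. A quantum correction to the next product comes from curves over $p_j$ with $a=x_i(A)\ge1$. It is a cycle in that fibre, so its complex codimension $s+2-c_1(A)$ in $X$ is at least $1$. This forces $s=k_j-1$ and $(a,b)=(1,0)$.

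These curves are the lines in the fibres of the $\mathbb{CP}^{k_j}$-bundle $E_j\to Z_j$, and they are regular. At this last step the classical intersection is empty, and $Y_s$ meets $E_j$ transversally in a section of the bundle. The lines through this section sweep out $E_j$ once. This proves (5).

**The element $x_0/x_1$ has finite order in $R$.** It suffices to check this in each local factor of the finite-dimensional algebra $R$.

Suppose some $E_j$ is invertible in the factor. Then (5) gives $f=0$, $E_l=0$ for $l\ne j$, and $y_j=-1$. So $x_i^{k_j}=-1$ for $i\in K_j$, and $x_i^{21-k_j}=-1$ otherwise. Thus every $x_i$ has finite order.

Otherwise all the $x_i$ and $h$ are congruent, modulo the maximal ideal, to a single number $\zeta$ with $\zeta^{21}=1$. By (5), $fx_i=fh$ and $f(h^{21}-1)=0$, so $fx_i=\zeta f$. Since $\zeta$ has odd order, $1+y_j$ is invertible. Therefore $E_j=\varphi(\zeta^{k_j})f$, where $\varphi(z)=z/(1+z)$, and
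$$x_1-x_0=\sum_j\epsilon_jE_j=\Big(\sum_{l=0}^6\varphi(\zeta^{7+3l})-7\varphi(\zeta^7)\Big)f.$$
The bracket clearly vanishes if $\zeta^3=1$. If $\zeta^3\neq 1$, it vanishes because $\sum_{\eta^7=1}\varphi(\eta z)=7\varphi(z^7)$ and $\zeta^{49}=\zeta^7$. So $x_0=x_1$ in this factor.

Put $\gamma=\gamma_0-\gamma_1$ and choose $m\geq 1$ with $(x_0/x_1)^m=1$. By monotonicity, all terms of $S^{\rm univ}(m\gamma)$ of a given cohomological degree carry the same monomial in $q$ and $t$. Hence
$$S^{\rm univ}(m\gamma)=t^{-mI(\gamma)}\cdot1.$$

**The number $I(\gamma)$ is nonzero.** Rescale the moment map $(\mu_0,\dots,\mu_{20})$ to have image the standard simplex. At the fixed point $[0:0:1:0:\dots:0]$ of a general fibre, $\mu_0-\mu_1=0$ and the weights of $\gamma$ sum to zero. The corresponding section has $c=0$, and its energy is, up to sign, the value there of the mean-normalized Hamiltonian [MT, Lemma 2.2]. So $I(\gamma)$ is a nonzero multiple of the mean of $\mu_0-\mu_1$.

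Put $s_j=\sum_{i\in K_j}\mu_i$. The $j$-th blow-up removes the region $s_j+\pi|w|^2<k_j/21$, where $w$ is a Darboux coordinate at $p_j$. The Duistermaat–Heckman density on the simplex is therefore proportional to
$$\text{const}-\sum_j\max(k_j/21-s_j,\,0).$$
The constant term contributes nothing to the mean, by symmetry.

Write $k=k_j$. Under the uniform probability measure on the simplex, $s_j$ has the Beta$(k,21-k)$ density. The conditional mean of $\mu_0-\mu_1$ given $s_j=s$ is $\epsilon_j\big(\frac sk-\frac{1-s}{21-k}\big)$. The product of these two functions is $-\epsilon_jg_k'(s)/21$, where $g_k(s)=\binom{21}{k}s^k(1-s)^{21-k}$.

Integration by parts now shows that $I(\gamma)$ is a nonzero multiple of $\sum_j\epsilon_jM_{k_j}$, where
$$M_k=22\cdot21^{22}\int_0^{k/21}g_k(s)\,ds=\sum_{r=k+1}^{22}\binom{22}{r}k^r(21-k)^{22-r}.$$
Each $M_k$ is an integer congruent to $k$ modulo $2$. Since $\sum_j\epsilon_jk_j=70-49$ is odd, $I(\gamma)\ne0$. ∎
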